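\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\allowdisplaybreaks

\title{\bf Concentration of idempotent polynomials for even exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1983 D\'echamps-Gondim, Lust-Piquard and Queff\'elec determined the proportion of the $L^2$ mass of a trigonometric polynomial with coefficients $0$ and $1$ that can always be placed on a prescribed symmetric open subset of the circle. Bonami and R\'ev\'esz later showed that the corresponding level in $L^p$ equals $1$ unless $p$ is an even integer. For $p=4,6,8,\dots$ it has remained open whether the level drops when open sets are replaced by arbitrary sets of positive measure. We prove that it does not, and that it is also unchanged when arbitrary non-negative coefficients are allowed. The common value is given by a single extremal problem. We also prove a conjecture of Bonami and R\'ev\'esz on concentration in large cyclic groups, and find the limit of the level in these groups as $p\to\infty$. Finally, we show that for $p=4$, in contrast to $p=2$, the level on the circle is strictly larger than the level in cyclic groups.
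\end{abstract}

\maketitle

\section{Introduction and statement of results}

A trigonometric polynomial with unrestricted coefficients can have almost all of its $L^p$ mass near any given point of $\T=\R/\Z$. This is far from clear for the \emph{idempotents}
$$
f(x)=\sum_{k=1}^N e(n_k x), \qquad n_1<\dots<n_N, \quad n_k \in \Z,
$$
where $e(x)=e^{2\pi i x}$, since their modulus is even and attains its maximum at the origin. The question of how well idempotents can be concentrated arose from work of Cowling~\cite{cow} and Ash~\cite{ash} on convolution operators of restricted type. Its history is described in~\cite{aajrs,br1}.\\

A set $E\subset\T$ is called \emph{symmetric} if $E=-E$. For measurable $E$ and $p>0$ we set
$$
C_p(E)=\sup_f \frac{\int_E |f(x)|^p\,dx}{\int_\T |f(x)|^p\,dx},
$$
where $f$ runs through all idempotents. The \emph{level of concentration} $c_p$ is the infimum of $C_p(E)$ over all non-empty symmetric open sets, and $\gamma_p$ is the infimum over all symmetric sets of positive measure. There are also local levels. For $a\in\T$, the number $c_p(a)$ is the infimum over symmetric open sets containing $a$, and $\gamma_p(a)$ is the infimum over symmetric measurable sets having $a$ as a density point. We write $C_p^+(E)$, $c_p^+$ and $c_p^+(a)$ when $f$ may be any non-zero trigonometric polynomial with non-negative coefficients. Clearly
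\begin{equation}\label{triv}
\gamma_p\leq c_p\leq c_p^+ \qquad \textrm{and} \qquad \gamma_p(a)\leq c_p(a)\leq c_p^+(a).
\end{equation}

D\'echamps-Gondim, Lust-Piquard and Queff\'elec~\cite{dpq} proved that
\begin{equation}\label{two}
c_2=\sup_{x>0}\frac{2\sin^2 x}{\pi x}=0.4613\dots, \qquad c_2^+=\frac12 .
\end{equation}
Anderson, Ash, Jones, Rider and Saffari~\cite{aajrs} showed that $\gamma_p>0$ for all $p>1$, and that $\gamma_2=c_2$. Bonami and R\'ev\'esz~\cite{br1} then proved that $\gamma_p=c_p=1$ whenever $p>1$ is not an even integer. For the remaining exponents $p>1$ they obtained
\begin{equation}\label{known}
0.495<\gamma_4\leq c_4\leq \frac12, \qquad 0.483<\gamma_{2k}\leq c_{2k}\leq\frac12, \quad k\geq 3.
\end{equation}
Whether $\gamma_p$ and $c_p$ agree for these exponents was left open in both papers; see~\cite[Section 1]{br1}, where it is also asked whether $\gamma_p(a)$ is upper semicontinuous in $a$. Our main result answers these questions for all $p>2$.\\

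To state it, we write $\langle a\rangle$ for the subgroup of $\T$ generated by $a$. Let $P=(P_b)_{b\in\langle a\rangle}$ be a family of trigonometric polynomials, of which at least one and only finitely many are non-zero. We call $P$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_{b\in\langle a\rangle} e(-nb)P_b \quad \textrm{has non-negative coefficients for every $n\in\Z$.}
\end{equation}
We set
$$
\rho_p(P)=\frac{\sum_{b\in\{a,-a\}}\|P_b\|_p^p}{\sum_{b\in\langle a\rangle}\|P_b\|_p^p},
\qquad
\Gamma_p(a)=\sup_{P \textrm{ admissible}}\rho_p(P),
$$
where the numerator has only one term if $a=-a$. If $a$ is irrational, then its multiples are dense. Writing $P_j$ for $P_{ja}$, condition~\eqref{adm} then says that
\begin{equation}\label{adm2}
\sum_{j\in\Z} e(jt)P_j \quad \textrm{has non-negative coefficients for every $t\in\T$.}
\end{equation}
Thus $\Gamma_p(a)$ has the same value for all irrational $a$. We denote this value by $\Gamma_p$.

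\begin{theorem}\label{th1}
Let $p>2$. Then
$$
\gamma_p=c_p=c_p^+=\Gamma_p,
$$
and for every $a\in\T$ we have
$$
\gamma_p(a)=c_p(a)=c_p^+(a)=\Gamma_p(a).
$$
Moreover, $C_p(E)=C_p^+(E)$ for every measurable set $E$. These statements remain true if the idempotents are required to satisfy $n_{k+1}-n_k\geq G$, for an arbitrary fixed $G$.
\end{theorem}

Together with the results quoted above, Theorem~\ref{th1} shows that $\gamma_p=c_p$ for all $p>1$. Since $c_p(a)$ is upper semicontinuous by its definition, so is $\gamma_p(a)$ for $p>2$. The theorem also shows that every irrational point is a worst point for concentration, regardless of its Diophantine properties. By~\eqref{two}, the equality $c_p=c_p^+$ fails for $p=2$.

In~\cite{aajrs,br1} measurable sets are reached by Diophantine approximation: one concentrates the mass near a fraction with denominator $q$, using polynomials whose degree is controlled in terms of $q$. Here we start from an arbitrary polynomial which is concentrated near $a$, and cut out its pieces near the multiples of $a$. These pieces are moved to an auxiliary variable, and are then attached to kernels of arbitrarily small width. No bound on the degree is needed.\\

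All lower bounds for even $p$ that we know of come from a discrete version of the problem. For $q\geq 3$ let
$$
\gamma_p^\sharp(q)=\sup_f \frac{2|f(1/q)|^p}{\sum_{j=0}^{q-1}|f(j/q)|^p},
$$
where $f$ runs through the idempotents with frequencies in $\{0,\dots,q-1\}$. Let $\gamma_p^{\sharp,+}(q)$ be the same supremum for non-negative coefficients. Bonami and R\'ev\'esz conjectured that for $p>2$ these two quantities have the same lower limit as $q\to\infty$; see the end of~\cite[Section 2]{br2}. We confirm this. Set
\begin{equation}\label{kappa}
\kappa_p=\sup_h \frac{2|\hat h(1)|^p}{\sum_{j\in\Z}|\hat h(j)|^p},
\end{equation}
where $h$ runs through the non-zero trigonometric polynomials with $h(t)\geq0$ for all $t$.

\begin{theorem}\label{th2}
For every $p>2$ we have
$$
\lim_{q\to\infty}\gamma_p^\sharp(q)=\lim_{q\to\infty}\gamma_p^{\sharp,+}(q)=\kappa_p .
$$
\end{theorem}

The constant $0.483$ in~\eqref{known} comes from high powers of the Dirichlet kernel, which are approximately Gaussian. The next theorem shows that in cyclic groups this choice is asymptotically optimal. The lower bound in it is essentially contained in~\cite{br1,br2}.

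\begin{theorem}\label{th3}
We have
$$
\inf_{p>2}\kappa_p=\lim_{p\to\infty}\kappa_p=\sup_{s>0}\frac{2e^{-s}}{\sum_{j\in\Z}e^{-sj^2}}=0.4839\dots
$$
\end{theorem}

Note that $\kappa_p$ is obtained from $\Gamma_p$ by allowing only \emph{constant} polynomials $P_j$ in~\eqref{adm2}. For $p=2$ the level on the circle equals the limiting level in cyclic groups (see~\cite{br2,dpq}), and one might expect the same for every even $p$. This turns out to be false.

\begin{theorem}\label{th4}
We have
$$
0.4953<\kappa_4\leq 0.4956 \qquad \textrm{and} \qquad \gamma_4=c_4>0.4958 .
$$
\end{theorem}

The lower bound for $\kappa_4$ is the value given by the Dirichlet kernel in~\cite{br1,br2}. The numerical gain for $c_4$ is small, but it cannot be obtained from any concentration estimate in large cyclic groups. The proof uses the functions which are nearly extremal in M.~Riesz's inequality for the conjugate function (see~\cite{pich}).\\

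We have not determined the numerical value of $\Gamma_{2k}$ for any $k\geq2$, and we do not improve the upper bound $1/2$ in~\eqref{known}. The following questions seem to be the natural next steps.

\begin{itemize}
\item \emph{Open problem 1: } Is $c_4<1/2$?
\item \emph{Open problem 2: } For which $k\geq 3$ is $c_{2k}>\kappa_{2k}$?
\item \emph{Open problem 3: } Does $c_{2k}$ converge to the constant in Theorem~\ref{th3} as $k\to\infty$?
\end{itemize}

\section{Auxiliary results}

We need five lemmas, whose proofs are collected at the end of this section. The first three are used for Theorem~\ref{th1}.

\begin{lemma}\label{lround}
Let $p>2$, and let $\Phi(x,y)$ be a non-zero trigonometric polynomial on $\T^2$ with non-negative coefficients. Let $E\subset\T$ be measurable, and let $\ve>0$ and $G\geq1$. Then there is an idempotent $f$, whose frequencies differ from each other by at least $G$, such that
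$$
\frac{\int_E|f|^p\,dx}{\int_\T|f|^p\,dx}\geq
\frac{\int_{E\times\T}|\Phi|^p\,dx\,dy}{\int_{\T^2}|\Phi|^p\,dx\,dy}-\ve .
$$
\end{lemma}

Random selection of frequencies for $p>2$ is used in~\cite{br1,br2}. So is the elimination of auxiliary variables by a lacunary substitution, which is attributed in~\cite{br1} to a suggestion of Tao. Lemma~\ref{lround} combines these two devices, and requires no hypothesis on the size of the coefficients.

\begin{lemma}\label{lsynth}
Let $p>1$, let $P=(P_b)_{b\in\langle a\rangle}$ be admissible, and let $E$ be a symmetric measurable set having $a$ as a density point. Then there are trigonometric polynomials $\Phi_N$ on $\T^2$ with non-negative coefficients such that
$$
\liminf_{N\to\infty}\frac{\int_{E\times\T}|\Phi_N|^p\,dx\,dy}{\int_{\T^2}|\Phi_N|^p\,dx\,dy}\geq\rho_p(P).
$$
\end{lemma}

\begin{lemma}\label{lloc}
For every $p>0$ and $a\in\T$ we have $c_p^+(a)\leq\Gamma_p(a)$.
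\end{lemma}

The last two lemmas are needed for Theorem~\ref{th4}. For $0<r<1$ we set
$$
Q_r(y)=\big(1-re(y)\big)^{-1/4},
$$
using the principal branch. By the binomial theorem, $Q_r$ has an absolutely convergent Fourier series with non-negative coefficients.

\begin{lemma}\label{lsector}
For every real $\theta$ we have
$$
\lim_{r\to1}\frac{\|Q_r+e^{i\theta}\overline{Q_r}\|_4^4}{6\,\|Q_r\|_4^4}=1+\eta\cos\theta,
\qquad \textrm{where } \eta=\frac{2\sqrt2}{3}.
$$
\end{lemma}

For comparison, $|1+e^{i\theta}|^4=6+8\cos\theta+2\cos2\theta$. The point of Lemma~\ref{lsector} is that the second harmonic has disappeared.

\begin{lemma}\label{ldual}
Let $g\in L^2(\R)$ be even, non-negative and supported in $[-1/2,1/2]$. Assume that its Fourier transform is non-negative on $\R$. Then
$$
2\left(\int_\R g(t)\cos 2\pi t\,dt\right)^2\leq 0.4956\int_\R g(t)^2\,dt .
$$
\end{lemma}

We write $D_N(x)=\sum_{n=0}^{N-1}e(nx)$ for the Dirichlet kernel. We have $|D_N(x)|\leq\min(N,1/(2|x|))$ for $|x|\leq1/2$, and $|D_N(x)|\geq 2N/\pi$ for $|x|\leq 1/(2N)$. In particular,
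\begin{equation}\label{dir}
\|D_N\|_p^p\geq (2/\pi)^pN^{p-1}.
\end{equation}
We will also use a standard consequence of Hoeffding's inequality~\cite{hoe}. If $X_1,\dots,X_L$ are independent complex random variables with $|X_\ell|\leq1$, then
\begin{equation}\label{hoeff}
\E\left|\sum_{\ell=1}^L(X_\ell-\E X_\ell)\right|^p\leq A_pL^{p/2},
\end{equation}
where $A_p$ depends only on $p$.

\begin{proof}[Proof of Lemma~\ref{lround}]
We may assume that the coefficients of $\Phi$ have sum $1$, so that they form a probability distribution on $\Z^2$. Let $(n_\ell,m_\ell)$, $0\leq\ell<L$, be independent samples from this distribution, and set
$$
\Psi_L(x,y,z)=\sum_{\ell=0}^{L-1}e(n_\ell x+m_\ell y+\ell z).
$$
The expectation of $\Psi_L(x,y,z)$ is $\Phi(x,y)D_L(z)$. We apply~\eqref{hoeff} at each point of $\T^3$ and integrate. It follows that for every $L$ there is a realization with
$$
\int_{\T^3}\big|\Psi_L(x,y,z)-\Phi(x,y)D_L(z)\big|^p\,dx\,dy\,dz\leq A_pL^{p/2}.
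$$
Since $p>2$, the right-hand side is $o(\|D_L\|_p^p)$ by~\eqref{dir}. By Minkowski's inequality, applied on $E\times\T^2$ and on $\T^3$, we obtain
\begin{equation}\label{rat}
\lim_{L\to\infty}\frac{\int_{E\times\T^2}|\Psi_L|^p}{\int_{\T^3}|\Psi_L|^p}
=\frac{\int_{E\times\T}|\Phi|^p}{\int_{\T^2}|\Phi|^p}.
\end{equation}

Next, for every continuous function $\varphi$ on $\T^3$ and every measurable $F\subset\T$ we have
\begin{equation}\label{subst}
\lim_{R\to\infty}\int_F\varphi(x,Rx,R^2x)\,dx=\int_{F\times\T^2}\varphi(x,y,z)\,dx\,dy\,dz,
\end{equation}
where $R$ runs through the integers. For characters $\varphi$ this follows from the Riemann--Lebesgue lemma, and the general case follows by uniform approximation.

Fix $L$ so that the two quotients in~\eqref{rat} differ by less than $\ve/2$, and let $f(x)=\Psi_L(x,Rx,R^2x)$. The frequencies of $f$ are the numbers $n_\ell+Rm_\ell+R^2\ell$. For large $R$ they differ from each other by at least $G$, and in particular $f$ is an idempotent. The lemma now follows from~\eqref{subst} with $\varphi=|\Psi_L|^p$, applied to $F=E$ and to $F=\T$.
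\end{proof}

\begin{proof}[Proof of Lemma~\ref{lsynth}]
Let $B\subset\langle a\rangle$ be a finite set which contains $a$, $-a$ and all $b$ with $P_b\neq0$. Set
$$
\Phi_N(x,y)=\sum_{b\in B}D_N(x-b)P_b(y)=\sum_{n=0}^{N-1}e(nx)\sum_{b\in B}e(-nb)P_b(y).
$$
By~\eqref{adm}, this polynomial has non-negative coefficients.

Choose disjoint open intervals $U_b$ centered at the points $b\in B$. Let $V_b=U_b\cap E$ for $b\in\{a,-a\}$, and let $V_b=U_b$ otherwise. Since $E$ is symmetric, each $b\in B$ is a density point of $V_b$. Thus for fixed $T>0$, the part of $[b-T/N,b+T/N]$ outside $V_b$ has measure $o(1/N)$ as $N\to\infty$. Consequently
$$
\int_{\T\setminus V_b}|D_N(x-b)|^p\,dx\leq o(N^{p-1})+2\int_{T/N}^\infty\frac{dx}{(2x)^p}
=\left(o(1)+\frac{(2T)^{1-p}}{p-1}\right)N^{p-1}.
$$
As $T$ is arbitrary, the left-hand side is $o(\|D_N\|_p^p)$ by~\eqref{dir}. Hence the function
$$
\Phi_N^*(x,y)=\sum_{b\in B}\mathbf{1}_{V_b}(x)D_N(x-b)P_b(y)
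$$
satisfies $\|\Phi_N-\Phi_N^*\|_p=o(\|D_N\|_p)$. Since the sets $V_b$ are disjoint, and since $V_a$ and $V_{-a}$ are contained in $E$, we also have
\begin{align*}
\int_{\T^2}|\Phi_N^*|^p&=\bigg(\sum_{b\in B}\|P_b\|_p^p+o(1)\bigg)\|D_N\|_p^p,\\
\int_{E\times\T}|\Phi_N^*|^p&\geq\bigg(\sum_{b\in\{a,-a\}}\|P_b\|_p^p+o(1)\bigg)\|D_N\|_p^p.
\end{align*}
By Minkowski's inequality both relations remain valid for $\Phi_N$. Dividing the second by the first gives the assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lloc}]
Let $0<\ve<1$. We first choose weights $\sigma_b\in[0,1]$ for $b\in\langle a\rangle$. If $a$ is rational, let $\sigma_b=1$ for all $b$. If $a$ is irrational, let $\sigma_{ja}=\max(1-|j|/J,0)$, where $J$ is a large integer. In both cases the set $B=\{b:\sigma_b\neq0\}$ is finite, and we have
\begin{equation}\label{weights}
\sigma_a^p=\sigma_{-a}^p\geq1-\ve, \qquad \sum_{b\in B}\sigma_be(nb)\geq0 \quad \textrm{for all $n\in\Z$.}
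\end{equation}
The last inequality follows from the orthogonality of characters in the rational case, and from the positivity of the Fej\'er kernel in the irrational case.

For a positive integer $M$ let
$$
K(y)=(\cos\pi y)^{2M}=\left(\frac{2+e(y)+e(-y)}{4}\right)^M.
$$
This polynomial has non-negative coefficients and satisfies $0\leq K\leq1=K(0)$. As $M\to\infty$, it tends to zero uniformly outside every neighborhood of $0$ in $\T$. Since $B$ is finite, we can fix $M$ so that
\begin{equation}\label{overlap}
\sum_{b\in B}K(x-b)^p\leq1+\ve \qquad \textrm{for all $x\in\T$.}
\end{equation}
The set
$$
E=\big\{x\in\T:~\max\big(K(x-a)^p,K(x+a)^p\big)>1-\ve\big\}
$$
is symmetric and open, and contains $a$. Hence there is a non-zero trigonometric polynomial $f$ with non-negative coefficients such that
\begin{equation}\label{conc}
\int_E|f|^p\geq(1-\ve)\,c_p^+(a)\int_\T|f|^p.
\end{equation}
We define
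$$
P_b(y)=\sigma_b\,f(b+y)K(y), \qquad b\in\langle a\rangle .
$$
For every $n\in\Z$ we have
$$
\sum_b e(-nb)P_b(y)=K(y)\sum_{k\in\Z}\hat f(k)\bigg(\sum_{b\in B}\sigma_b\,e\big((k-n)b\big)\bigg)e(ky).
$$
By~\eqref{weights}, the right-hand side is a product of two polynomials with non-negative coefficients. Thus the family $P$ is admissible. From~\eqref{overlap} we get
$$
\sum_b\|P_b\|_p^p\leq\int_\T|f(x)|^p\sum_{b\in B}K(x-b)^p\,dx\leq(1+\ve)\int_\T|f|^p .
$$
On the other hand,~\eqref{weights} and the definition of $E$ give
$$
\sum_{b\in\{a,-a\}}\|P_b\|_p^p\geq(1-\ve)^2\int_E|f|^p.
$$
In view of~\eqref{conc} we conclude that
$$
\Gamma_p(a)\geq\rho_p(P)\geq\frac{(1-\ve)^3}{1+\ve}\,c_p^+(a).
$$
It remains to let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lsector}]
Let $w=1-re(y)$, and note that $\operatorname{Re}w>0$. We have $Q_r=|w|^{-1/4}e^{i\alpha}$, where $\alpha=-\frac14\arg w$ is an odd function of $y$. Moreover,
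$$
|Q_r+e^{i\theta}\overline{Q_r}|^4=\frac{6+8\cos(2\alpha-\theta)+2\cos(4\alpha-2\theta)}{|w|}.
$$
Let $\mu_r$ be the probability measure on $[-1/2,1/2]$ with density proportional to $1/|w|$. This density is even, so the quotient in the lemma equals
\begin{equation}\label{quot}
1+\frac43\cos\theta\int\cos2\alpha\,d\mu_r+\frac13\cos2\theta\int\cos4\alpha\,d\mu_r .
\end{equation}

By Fatou's lemma, $\int_\T dy/|w|\to\infty$ as $r\to1$. Fix $T>0$ and $0<\delta<1/4$. The integrals of $1/|w|$ over the sets $|y|\leq T(1-r)$ and $\delta\leq|y|\leq1/2$ stay bounded, so the $\mu_r$-measure of these sets tends to zero. For the remaining $y$, and for $r\geq1/2$, we have
$$
\frac{\operatorname{Re}w}{|\operatorname{Im}w|}\leq\frac{1-r+2\pi^2y^2}{2|y|}\leq\frac1{2T}+\pi^2\delta .
$$
Since $T$ and $\delta$ are arbitrary, the distribution of $|\alpha|$ under $\mu_r$ converges to the point mass at $\pi/8$. Hence the two integrals in~\eqref{quot} tend to $1/\sqrt2$ and $0$, respectively.
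\end{proof}

\begin{proof}[Proof of Lemma~\ref{ldual}]
Writing $\{\cdot\}$ for the fractional part, let
$$
\beta(u)=\{u\}^2-\{u\}+\frac16=\sum_{n=1}^\infty\frac{\cos2\pi nu}{\pi^2n^2}.
$$
We set $L=1.7$ and $\phi(u)=\cos u+0.9\,\beta(u/L)$, and we write $\phi_+=\max(\phi,0)$. Since the Fourier transform of $g$ is non-negative, we have $\int g(t)\beta(2\pi t/L)\,dt\geq0$. Using also that $g\geq0$, we obtain
$$
0\leq\int_\R g(t)\cos2\pi t\,dt\leq\int_{-1/2}^{1/2}g(t)\phi_+(2\pi t)\,dt .
$$
By the Cauchy--Schwarz inequality, it is therefore enough to show that
\begin{equation}\label{cert}
\frac2\pi\int_0^\pi\phi_+(u)^2\,du\leq0.4956 .
\end{equation}
Integration by parts and the identity $\int_0^1\beta^2=1/180$ give
\begin{align*}
\int_0^L\phi(u)^2\,du&=\left(\frac L2+\frac{\sin2L}4\right)
+1.8\left(\frac{\sin L}6+\frac{1+\cos L}L-\frac{2\sin L}{L^2}\right)+\frac{0.81\,L}{180}\\
&<0.78612-0.01539+0.00765=0.77838 .
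\end{align*}
On $[L,\pi]$ we have $\phi(u)\leq\cos u+0.15$. This is less than $0.022$, and it is negative for $u\geq1.73$. Thus
$$
\int_L^\pi\phi_+(u)^2\,du\leq0.03\cdot(0.022)^2<0.00002 .
$$
Since $2\cdot0.7784/\pi<0.4956$, inequality~\eqref{cert} follows.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{th1}]
We apply Lemma~\ref{lround} to polynomials $\Phi$ which do not depend on $y$. This gives $C_p(E)\geq C_p^+(E)$ for every measurable $E$, even if only idempotents with gaps of size at least $G$ are used. The opposite inequality is trivial. In particular, the gap condition changes none of the constants.

Let $E$ be a symmetric measurable set having $a$ as a density point. By Lemmas~\ref{lround} and~\ref{lsynth} we have $C_p(E)\geq\rho_p(P)$ for every admissible family $P=(P_b)_{b\in\langle a\rangle}$. Hence $\gamma_p(a)\geq\Gamma_p(a)$. Combining this with~\eqref{triv} and Lemma~\ref{lloc}, we get
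$$
\Gamma_p(a)\leq\gamma_p(a)\leq c_p(a)\leq c_p^+(a)\leq\Gamma_p(a),
$$
which is the local statement.

By Lebesgue's density theorem, every set of positive measure has an irrational density point. The local statement therefore implies $\gamma_p\geq\Gamma_p$. On the other hand, for any irrational $a$ we have $c_p^+\leq c_p^+(a)=\Gamma_p$. The global statement now follows from~\eqref{triv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Since $\gamma_p^\sharp(q)\leq\gamma_p^{\sharp,+}(q)$, we need an upper bound for the second quantity and a lower bound for the first.

Let $J\geq2$ and $q\geq2J$, and let $f\neq0$ have non-negative coefficients. The polynomial
$$
h(t)=\sum_{|j|<J}\left(1-\frac{|j|}J\right)f(j/q)\,e(jt)
=\sum_n\hat f(n)\sum_{|j|<J}\left(1-\frac{|j|}J\right)e\big(j(t+n/q)\big)
$$
is non-zero and non-negative. The integers $j$ with $|j|<J$ are distinct modulo $q$, and so
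$$
\kappa_p\geq\frac{2|\hat h(1)|^p}{\sum_j|\hat h(j)|^p}
\geq\left(1-\frac1J\right)^p\frac{2|f(1/q)|^p}{\sum_{j=0}^{q-1}|f(j/q)|^p}.
$$
As $J$ is arbitrary, we obtain $\limsup_{q\to\infty}\gamma_p^{\sharp,+}(q)\leq\kappa_p$.

For the lower bound we use the random selection of~\cite{br2}. Let $h\neq0$ be a fixed non-negative trigonometric polynomial, normalized so that $h\leq1$. Let $\xi_0,\dots,\xi_{q-1}$ be independent random variables with values in $\{0,1\}$ and with $\E\xi_n=h(-n/q)$. We set $f(x)=\sum_{n=0}^{q-1}\xi_ne(nx)$. If $q$ exceeds twice the degree of $h$, then $\E f(j/q)=q\hat h(j)$ for $-q/2<j\leq q/2$. By~\eqref{hoeff} there is a realization for which
$$
\sum_{-q/2<j\leq q/2}\left|\frac{f(j/q)}q-\hat h(j)\right|^p\leq A_p\,q^{1-p/2}.
$$
The right-hand side tends to zero, since $p>2$. Hence
$$
\liminf_{q\to\infty}\gamma_p^\sharp(q)\geq\frac{2|\hat h(1)|^p}{\sum_j|\hat h(j)|^p},
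$$
and taking the supremum over $h$ completes the proof.
\end{proof}

In the remaining proofs we use the fact that the supremum in~\eqref{kappa} does not change if $h$ runs through all non-negative integrable functions with $\hat h(0)>0$. Indeed, the Fej\'er means of such a function are non-negative polynomials. They do not increase the denominator, and their first coefficients tend to $\hat h(1)$.

\begin{proof}[Proof of Theorem~\ref{th3}]
Let $\Theta$ be the supremum in the theorem. For $s>0$ the periodized Gaussian $h(t)=\sum_je^{-sj^2/p}e(jt)$ is positive. Inserting it in~\eqref{kappa} shows that $\kappa_p\geq\Theta$ for every $p$.

For the upper bound, let $h$ be as in~\eqref{kappa}. After normalizing and translating $h$, we may assume that $\hat h(0)=1$ and $\hat h(1)=1-s/p$ with $0<s\leq p$. Integrating the inequality $1-\cos2\pi jt\leq j^2(1-\cos2\pi t)$ against $h$, we find that $|\hat h(j)|\geq1-j^2s/p$. Therefore
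\begin{equation}\label{gauss}
\kappa_p\leq\sup_{s>0}\frac{2e^{-s}}{\sum_{j\in\Z}\max(1-j^2s/p,0)^p}.
\end{equation}
Consider the quotient in~\eqref{gauss} along sequences $p_n\to\infty$ and $s_n\to s\in[0,\infty]$. If $s=\infty$, it tends to zero, because the denominator is at least $1$. If $s<\infty$, then by Fatou's lemma the lower limit of the denominator is at least $\sum_je^{-sj^2}$, which is infinite for $s=0$. In all cases the upper limit of the quotient is at most $\Theta$. Thus $\limsup_{p\to\infty}\kappa_p\leq\Theta$.

Finally, by Poisson summation we have
$$
\frac{2e^{-s}}{\sum_je^{-sj^2}}=\frac{2e^{-s}\sqrt{s/\pi}}{\sum_ne^{-\pi^2n^2/s}} .
$$
The numerator on the right has its maximum $\sqrt{2/(\pi e)}=0.48394\dots$ at $s=1/2$. The denominator is always at least $1$, and it is less than $1+10^{-8}$ at this point. This gives the numerical value of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
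We begin with the upper bound for $\kappa_4$. Let $h\geq0$ be a trigonometric polynomial, translated so that $\hat h(1)\geq0$. Let $h_0$ be the function on $\R$ which equals $h$ on $[-1/4,1/4]$ and vanishes elsewhere. Since $\cos2\pi t\leq0$ for $1/4\leq|t|\leq1/2$, we have $|\hat h_0(1)|\geq\hat h(1)$. The function
$$
g(t)=\int_\R h_0(u+t)h_0(u)\,du
$$
has Fourier transform $|\hat h_0|^2$, and satisfies the assumptions of Lemma~\ref{ldual}. For $|t|\leq1/2$ we have $0\leq g(t)\leq\int_\T h(u+t)h(u)\,du$. By Lemma~\ref{ldual} and Parseval's identity it follows that
$$
2|\hat h(1)|^4\leq2\,\hat g(1)^2\leq0.4956\int_\R g(t)^2\,dt\leq0.4956\sum_{j\in\Z}|\hat h(j)|^4 .
$$
Thus $\kappa_4\leq0.4956$.\\

For the lower bounds, let $0<s<1/2$ and let $h=s^{-1}\mathbf{1}_{[-s/2,s/2]}$ on $\T$. Then $\hat h(1)=\sin(\pi s)/(\pi s)$. Let $S$ be the fourfold convolution of $\mathbf{1}_{[-1/2,1/2]}$ on $\R$. This function is supported in $[-2,2]$, and $S(u)=2/3-u^2+|u|^3/2$ for $|u|\leq1$. Evaluating $h*h*h*h$ at the point $v$ gives
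\begin{equation}\label{spline}
\sum_{j\in\Z}|\hat h(j)|^4\cos2\pi jv=\frac{S(v/s)}s, \qquad 0\leq v\leq1-2s .
\end{equation}
With $v=0$ and $s=0.27$ we obtain
$$
\kappa_4\geq3s\left(\frac{\sin\pi s}{\pi s}\right)^4>0.4953 .
$$

It remains to bound $\Gamma_4$ from below. We now take $s=0.18$ and $v=1/6$. For $J\geq2$ let $h_J\geq0$ be the Fej\'er mean of $h$ with coefficients $\hat h_J(j)=\max(1-|j|/J,0)\,\hat h(j)$. Let $Q$ be a partial sum of the Fourier series of $Q_r$. We set
$$
P_j=\hat h_J(j)\big(Q+e(jv)\overline Q\big), \qquad j\in\Z .
$$
Both $Q$ and $\overline Q$ have non-negative coefficients, and
$$
\sum_je(jt)P_j=h_J(t)\,Q+h_J(t+v)\,\overline Q .
$$
Hence this family satisfies~\eqref{adm2}. Keeping $J$ fixed, we first let $Q$ tend uniformly to $Q_r$, and then let $r\to1$. Lemma~\ref{lsector} gives
$$
\Gamma_4\geq\frac{2|\hat h_J(1)|^4(1+\eta\cos2\pi v)}{\sum_j|\hat h_J(j)|^4(1+\eta\cos2\pi jv)} .
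$$
Letting $J\to\infty$ and using~\eqref{spline}, we arrive at
$$
\Gamma_4\geq 2s\left(\frac{\sin\pi s}{\pi s}\right)^4\frac{1+\eta/2}{2/3+\eta\,S(25/27)} .
$$
Here $S(25/27)=8119/39366$, and
$$
\left(\frac{\sin\pi s}{\pi s}\right)^4>0.8061, \qquad 1+\frac\eta2>1.4714, \qquad \frac23+\eta\,S(25/27)<0.86112 .
$$
Consequently
$$
\Gamma_4>\frac{0.36\cdot0.8061\cdot1.4714}{0.86112}>0.4958 .
$$
Since $\gamma_4=c_4=\Gamma_4$ by Theorem~\ref{th1}, the proof is complete.
\end{proof}

\begin{thebibliography}{9}

\bibitem{aajrs}
B.~Anderson, J.~M. Ash, R.~L. Jones, D.~G. Rider and B.~Saffari.
\newblock Exponential sums with coefficients 0 or 1 and concentrated $L^p$ norms.
\newblock {\em Ann. Inst. Fourier}, 57:1377--1404, 2007.

\bibitem{ash}
J.~M. Ash.
\newblock Weak restricted and very restricted operators on $L^2$.
\newblock {\em Trans. Amer. Math. Soc.}, 281:675--689, 1984.

\bibitem{br1}
A.~Bonami and Sz.~Gy. R\'ev\'esz.
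\newblock Integral concentration of idempotent trigonometric polynomials with gaps.
\newblock {\em Amer. J. Math.}, 131:1065--1108, 2009. arXiv:0707.3023.

\bibitem{br2}
A.~Bonami and Sz.~Gy. R\'ev\'esz.
\newblock Concentration of the integral norm of idempotents.
\newblock In {\em Recent Developments in Fractals and Related Fields}. Birkh\"auser, Boston, 2010. arXiv:0811.4576.

\bibitem{cow}
M.~Cowling.
\newblock Some applications of Grothendieck's theory of topological tensor products in harmonic analysis.
\newblock {\em Math. Ann.}, 232:273--285, 1978.

\bibitem{dpq}
M.~D\'echamps-Gondim, F.~Lust-Piquard and H.~Queff\'elec.
\newblock Estimations locales de sommes d'exponentielles.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 297:153--157, 1983.

\bibitem{hoe}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

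\bibitem{pich}
S.~K. Pichorides.
\newblock On the best values of the constants in the theorems of M.~Riesz, Zygmund and Kolmogorov.
\newblock {\em Studia Math.}, 44:165--179, 1972.

\end{thebibliography}

\end{document}
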